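\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Rz{\mathbb{R}}
\def\Tz{\mathbb{T}}
\def\P{\mathbb{P}}
\def\Qz{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\cL{\mathscr{L}}
\def\cF{\mathscr{F}}
\def\cQ{\mathcal{Q}}
\def\cN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\eps{\varepsilon}
\def\wto{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}
\title[Existence and nonexistence for doubly nonlinear SPDEs]
{Existence and nonexistence for doubly nonlinear stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusion with change of phase under random forcing leads to inclusions of the type
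$$d(Au)+Bu\,dt\ni F(u)\,dt+G(u)\,dW,$$
with $A$ a compact, strongly monotone subdifferential and $B$ maximal monotone. Without noise, no smoothness of $A$ is needed in order to solve them. We determine when this survives the addition of noise: in a superreflexive space, martingale solutions exist for all such $A$ and all data if and only if the graph of $B$ is sequentially weakly closed.

The positive part follows from an existence theorem for operators of $p$-growth in reflexive Banach spaces, which also covers arbitrary $B$ under a second-order condition on $A$ along the noise. It contains the theorem of Scarpa and Stefanelli. We further show that the smoothness hypotheses of the latter cannot simply be deleted, by exhibiting a uniformly parabolic $2\times2$ system on the circle, with additive scalar noise, which has no martingale solution.
\end{abstract}

\maketitle

\section{Introduction}

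In heat conduction with change of phase, and in many models of multicomponent diffusion, both the conserved quantity and its flux are nonlinear functions of the state. Random sources then lead to stochastic partial differential equations (SPDEs) such as
\begin{equation}\label{eq:00}
d\alpha(u)-\operatorname{div}\beta_1(\nabla u)\,dt+\beta_0(u)\,dt\ni f(u)\,dt+G(u)\,dW .
\end{equation}
Here $\alpha,\beta_0,\beta_1$ are maximal monotone graphs, and a vertical segment of $\alpha$ accounts for latent heat. We study the abstract version
\begin{equation}\label{eq:0}
d(Au)+Bu\,dt\ni F(t,u)\,dt+G(t,u)\,dW,\qquad (Au)(0)\ni v_0 ,
\end{equation}
in a reflexive Banach space $V$ compactly embedded in a Hilbert space $H$. The operator $A=\partial\varphi$ is strongly monotone in the norm of $H$, and $B:V\to2^{V^*}$ is maximal monotone, bounded, and coercive.

For $G=0$ the existence theory is due, among others, to {\sc Grange \& Mignot} \cite{GM}, {\sc DiBenedetto \& Showalter} \cite{DS}, and {\sc Alt \& Luckhaus} \cite{AL}. It rests on the chain rule for $\varphi^*$, which needs convexity only.

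For $G\ne0$ and $A$ linear one has the theory of {\sc Pardoux} \cite{P} and {\sc Krylov \& Rozovski\u\i} \cite{KR}. The Stefan problem with linear $B$ was solved by {\sc Barbu \& Da Prato} \cite{BD}; see \cite{DKL} for an approach by compactness. {\sc Sapountzoglou, Wittbold, \& Zimmermann} \cite{SWZ} treat a scalar equation with a regular Lipschitz function $\alpha$ and a flux of $p$-growth. The closest work, and the most general result on \eqref{eq:0} known to us, is that of {\sc Scarpa \& Stefanelli} \cite[Thm.~2.8]{SS}, as amended in \cite{SSe}. They allow both operators to be multivalued, but take $V$ to be a Hilbert space and $A$, $B$ linearly bounded. They also impose three hypotheses, (H3)--(H5), on the derivative of $A^{-1}$, in order to obtain an It\^o formula for $\varphi^*$ and to pass to the limit in it.

The deterministic theory suggests that such smoothness should be dispensable. We settle this question as follows.
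\begin{itemize}
\item Theorem~\ref{th:1} provides martingale solutions if, at each point, either $B$ is weakly closed or $A$ satisfies a second-order condition in the directions of the noise. It allows Banach spaces, $p$-growth of $B$, superlinear $A$, merely continuous $F$ and $G$, and initial data of finite energy. It contains \cite[Thm.~2.8]{SS}.
\item Theorem~\ref{th:2} shows that, for superreflexive $V$, smoothness of $A$ is dispensable \emph{exactly} when $B$ is weakly closed. For every other $B$, for instance the $p$-Laplacian with $p\neq2$, some strongly monotone $A$ and some additive scalar noise admit no martingale solution.
\item Theorem~\ref{th:3} gives an explicit parabolic system without martingale solutions which fulfils all hypotheses of \cite{SS} except (H3)--(H5).
\end{itemize}

For existence we use a semi-implicit time discretization, as in \cite{SWZ}, and Minty's argument. It\^o's formula is replaced by two one-sided inequalities, obtained from time increments in the spirit of \cite{AL} and localized in time and chance. The idea behind nonexistence is that small wrinkles of $A^{-1}$ convert noise into oscillations of $u$ which are small in $H$ but not in $V$. A nonlinear $B$ turns these into a drift of order one. (Corrections created by small scales occur in a different setting in {\sc Hairer} \cite{Ha}.) We place the wrinkles on one side of a hyperplane, so that the transversal coordinate is driven towards it from that side but cannot rest on it.

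The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} contains the convex analysis and the comparison with \cite{SS}, and Section~\ref{sec:ito} the It\^o inequality. Existence is proved in Section~\ref{sec:exist} and nonexistence in Section~\ref{sec:non}. In Section~\ref{sec:appl} we return to \eqref{eq:00}.

\section{Setting and statement of the main results}\label{sec:main}

Let $V$ be a separable reflexive real Banach space, densely and compactly embedded in a Hilbert space $H$, so that $V\subset H\subset V^*$. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and scalar product of $H$, and $\ip\cdot\cdot$ for the duality. Filtrations are complete and right-continuous, $W$ is a cylindrical Wiener process on a separable Hilbert space $U$, $\cL^2=\cL^2(U,H)$ is the Hilbert--Schmidt class, and $\Omega_T=\Omega\times(0,T)$. Fix $p\in(1,\infty)$ and $q>2$. Our assumptions read as follows.
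\begin{description}
\item[(A1)] $A=\partial\varphi:V\to2^{V^*}$, where $\varphi:V\to\Rz$ is sequentially weakly continuous, $\varphi(0)=0$, and $\varphi-\frac{c_A}2|\cdot|^2$ is convex for some $c_A>0$.
\item[(A2)] $B:V\to2^{V^*}$ is maximal monotone and, for some $c_B,C_B>0$ and all $y\in Bx$,
$$\norm y_{V^*}\le C_B(1+\norm x_V^{p-1}),\qquad \ip yx\ge c_B\norm x_V^p-C_B .$$
\item[(A3)] $F:[0,T]\times H\to H$ and $G:[0,T]\times H\to\cL^2$ are measurable in $t$ and continuous in $x$. Moreover $|F(t,x)|\le f_0(t)+C|x|$ with $f_0\in L^2(0,T)$, and $\norm{G(t,x)}_{\cL^2}\le C(1+|x|)$.
\item[(A4)] $v_0$ is an $\cF_0$-measurable random variable in $V^*$ with $\varphi^*(v_0)\in L^{q/2}(\Omega)$.
\end{description}

\begin{remark}[The hypotheses of \cite{SS}]\label{rem:SS}\rm
In \cite{SS,SSe}, $V$ is a Hilbert space with Riesz map $R$. The function $\varphi\ge0$ is defined on $H$, and $A$ is strongly monotone and linearly bounded on $H$, with $0\in A0$. Its Yosida approximations satisfy $(A^\eps x,Rx)\ge0$ whenever $Rx\in H$. Further, (A2) holds with $p=2$ and $\ip yx\ge c_B\norm x_V^2$, the maps $F,G$ in (A3) are Lipschitz in $x$, $v_0\in L^q(\Omega;H)$, and $A^{-1}v_0\in L^q(\Omega;V)$. These conditions imply (A1)--(A4), up to adding a constant to $\varphi$. The remaining hypotheses (H3)--(H5) are discussed in Proposition~\ref{prop:SS}.
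\end{remark}

\begin{defin}[Martingale solution]\label{def:sol}
A \emph{martingale solution} of \eqref{eq:0} consists of a filtered probability space, a cylindrical Wiener process $W$ for its filtration, and progressively measurable processes $u,v,w$ with paths in $L^p(0,T;V)$, $C^0([0,T];V^*)$, $L^{p'}(0,T;V^*)$, respectively, such that $v(0)$ has the law of $v_0$, $v\in Au$ and $w\in Bu$ a.e.~in $\Omega_T$, and almost surely
\begin{equation}\label{eq:sol}
v(t)+\int_0^tw\,ds=v(0)+\int_0^tF(s,u)\,ds+\int_0^tG(s,u)\,dW\qquad\forall\,t\in[0,T].
\end{equation}
\end{defin}

We measure the curvature of $\varphi^*$ by means of the Fenchel gap
$$\Delta(x,y):=\varphi(x)+\varphi^*(y)-\ip yx\ge0 .$$
Let $K_N:=A(\{\norm x_V\le N\})$. For $y\in Ax$ (which determines $x$), $g\in H$, and $s,N>0$, set
\begin{align*}
Q^+_{N,s}(y;g)&:=s^{-2}\sup_{\norm{x'}_V\le N}\big[s(g,x'-x)-\Delta(x',y)\big]_+,\\
Q^-_{N,s}(y;g)&:=s^{-2}\min_{\norm z_{V^*}\le Ns^2}\Delta(x,y+sg+z),\\
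Q^+(y;g)&:=\sup_{N>\norm x_V}\ \limsup_{s\searrow0,\ K_N\ni y'\to y}Q^+_{N,s}(y';g),\qquad
Q^-(y;g):=\inf_{N}\ \liminf_{s\searrow0}Q^-_{N,s}(y;g).
\end{align*}
Here $y'\to y$ in $V^*$, and $y'=y$ is allowed. If $V$ is finite-dimensional and $\varphi^*\in C^2$, both $Q^\pm$ equal $\frac12D^2\varphi^*(y)(g,g)$.

\begin{defin}[Regularity and weak closedness]
$A$ is \emph{regular at $y$ in the direction $g$} if $Q^+(y;g)\le Q^-(y;g)$. The operator $B$ is \emph{weakly closed at $x$} if $x_n\wto x$ in $V$, $y_n\in Bx_n$, and $y_n\wto y$ in $V^*$ imply $y\in Bx$. It is \emph{weakly closed} if this holds at every $x$.
\end{defin}

We can now state our results.

\begin{thm}[Existence of martingale solutions]\label{th:1}
Assume {\rm(A1)--(A4)}. There exist $W,u,v,w$ with all the properties in Definition~\ref{def:sol}, except possibly $w\in Bu$, and with
\begin{equation}\label{eq:mom}
\E\Big(\sup_{[0,T]}\varphi^*(v)+\norm u^2_{L^\infty(0,T;H)}+\int_0^T\big(\norm u_V^p+\norm w_{V^*}^{p'}\big)\,dt\Big)^{q/2}<\infty .
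\end{equation}
Outside a null subset of $\Omega_T$, the inclusion $w\in Bu$ holds wherever
\begin{itemize}
\item[(i)] $B$ is weakly closed at $u(\omega,t)$, or
\item[(ii)] $A$ is regular at $v(\omega,t)$ in all directions in the range of $G(t,u(\omega,t))$.
\end{itemize}
In particular, \eqref{eq:0} has a martingale solution for every $A$ if $B$ is weakly closed, and for every $B$ if $A$ is everywhere regular in the directions of the noise.
\end{thm}

Recall that $V$ is superreflexive if it has an equivalent uniformly convex norm. This is the case for Hilbert spaces and for the spaces $W^{k,p}$, $1<p<\infty$.

\begin{thm}[Characterization of solvability]\label{th:2}
Let $V$ be superreflexive and let $B$ satisfy {\rm(A2)}. Problem \eqref{eq:0} has a martingale solution for all $A,F,G,v_0$ satisfying {\rm(A1), (A3), (A4)} if and only if $B$ is weakly closed.

If $B$ is not weakly closed, there are such data with $U=\Rz$, $F$ and $G$ constant, and $v_0$ nonrandom, for which no martingale solution exists on any interval $[0,T]$, $T>0$.
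\end{thm}

The operator $A$ built for Theorem~\ref{th:2} is nonlocal and need not be linearly bounded on $H$. The next result shows that nonexistence also occurs for local, bi-Lipschitz $A$. Let $\Tz=\Rz/2\pi\mathbb Z$, $V=H^1(\Tz)^2$, $H=L^2(\Tz)^2$, and $U=\Rz$.

\begin{thm}[A parabolic system without solutions]\label{th:3}
For every small $\eps>0$ there is a convex $j\in C^1(\Rz^2)$, with $\nabla j-I$ Lipschitz of constant $O(\eps)$, such that
\begin{equation}\label{eq:sys}
\begin{aligned}
&dv_1-\partial_x^2u_1\,dt=\sin x\,dt+dW,\\
&dv_2-\partial_x^2u_2\,dt+\eps^{-2}|\partial_xu_1-\cos x|\,dt=\cos^2x\,dt,\\
&u=\nabla j(v),\qquad v(0)=(\sin x,0)
\end{aligned}
\end{equation}
has no martingale solution on any interval $[0,T]$, $T>0$. This system is of the form \eqref{eq:0} and satisfies all hypotheses of \cite[Thm.~2.8]{SS} other than {\rm(H3)--(H5)}.
\end{thm}

\begin{remark}\rm
Since $Q^\pm(y;0)=0$, Theorem~\ref{th:1} solves both counterexamples once the noise is removed. We do not claim that (ii) is necessary for an individual operator $A$.
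\end{remark}

\section{Preliminary results}\label{sec:prelim}

For $y\in Ax$ and any $x'\in V$, $y'\in V^*$, the inequality $\Delta(x',y')\ge0$ can be rewritten as
\begin{equation}\label{eq:fen}
\ip{y'-y}{x'-x}\le\Delta(x',y)+\Delta(x,y').
\end{equation}

\begin{lem}[Properties of $A$]\label{lem:A}
Under {\rm(A1)} the following hold.
\begin{description}
\item[(P1)] The sublevels of $\varphi^*$ are compact in $V^*$.
\item[(P2)] If $y\in Ax$, then $\Delta(x',y)\ge\frac{c_A}2|x'-x|^2$. In particular $\varphi^*(y)\ge\frac{c_A}2|x|^2$.
\item[(P3)] If $y_n\in Ax_n$, $(x_n)$ is bounded in $V$, and $y_n\to y$ in $V^*$, then $y\in Ax$ for some $x$, $x_n\wto x$ in $V$, and $\varphi^*(y_n)\to\varphi^*(y)$.
\item[(P4)] $\Delta(x,y+h)^{1/2}\le\Delta(x,y)^{1/2}+|h|/\sqrt{2c_A}$ for all $x\in V$, $y\in V^*$, $h\in H$.
\end{description}
\end{lem}

\begin{proof}
Ad (P1). Let $\varphi^*(y_n)\le C$, that is, $\ip{y_n}\cdot\le C+\varphi$. As $\varphi$ is bounded on balls, we may assume $y_n\wto y$, and then $\varphi^*(y)\le C$. Take unit vectors $x_n$ with $\ip{y_n-y}{x_n}=\norm{y_n-y}_{V^*}$, and assume $x_n\wto x$. For every $t>0$,
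$$\norm{y_n-y}_{V^*}=\ip{y_n}{x_n-x}+o(1)\le t^{-1}\big(C+\varphi(t(x_n-x))\big)+o(1)\to C/t .$$

Ad (P2). This is strong convexity. For the second claim take $x'=0$.

Ad (P3). Any weak cluster point $x$ of $(x_n)$ satisfies $y\in Ax$, so it is unique by (P2). Now pass to the limit in $\varphi^*(y_n)=\ip{y_n}{x_n}-\varphi(x_n)$.

Ad (P4). Put $m(k)=\ip yk-\varphi(x+k)+\varphi(x)$, so that $\Delta(x,y)=\sup m$. For $\theta\in(0,1)$, strong concavity gives $\Delta(x,y)\ge m(\theta k)\ge\theta m(k)+\frac{c_A}2\theta(1-\theta)|k|^2$. Hence
$$\Delta(x,y+h)=\sup_k\big(m(k)+(h,k)\big)\le\frac{\Delta(x,y)}\theta+\frac{|h|^2}{2c_A(1-\theta)},$$
and we optimize in $\theta$.
\end{proof}

By (P3), the sets $K_N$ are closed and $A^{-1}:A(V)\to V$ is a Borel map.

\begin{lem}[Properties of $Q^\pm$]\label{lem:Q}
Each of the functions $Q=Q^\pm_{N,s},\,Q^\pm$ is Borel on $A(V)\times H$, and
\begin{equation}\label{eq:Q}
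0\le Q(y;g)\le\frac{|g|^2}{2c_A},\qquad|Q(y;g)-Q(y;g')|\le\frac2{c_A}(|g|+|g'|)|g-g'| .
\end{equation}
\end{lem}

\begin{proof}
For $Q^+_{N,s}$ use (P2), which also shows that only points with $|x'-x|\le2s|g|/c_A$ contribute. For $Q^-_{N,s}$ use (P4). The bounds pass to $Q^\pm$. It remains to check measurability in $y$ for fixed $g$. By (P1) and (P3), $Q^\pm_{N,s}(y;g)$ is lower semicontinuous in $(s,y)\in(0,\infty)\times K_M$ for every $M$. So is its infimum over a compact interval of $s$, whence $Q^-$ is Borel. The upper limit defining $Q^+$ is upper semicontinuous on $K_N$ and increases with $N$.
\end{proof}

For $\Gamma\in\cL^2$ let $\cN_\Gamma$ be the centered Gaussian measure on $H$ with covariance $\Gamma\Gamma^*$, and put
$$\cQ^\pm(y;\Gamma):=\int_HQ^\pm(y;g)\,\cN_\Gamma(dg).$$
The measure $\cN_\Gamma$ is carried by the closure of the range of $\Gamma$. By \eqref{eq:Q}, condition (ii) therefore implies $\cQ^+(v;G(t,u))\le\cQ^-(v;G(t,u))$.

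The hypotheses of the next proposition follow from (H1)--(H5) of \cite{SS,SSe}, where $\eta\in(1/3,1/2)$. In that setting one also has $|y|^2\le C(1+\varphi^*(y))$. Thus Theorem~\ref{th:1} contains \cite[Thm.~2.8]{SS}, including its moment bounds.

\begin{prop}[Smooth operators are regular]\label{prop:SS}
Let $V$ be a Hilbert space with Riesz map $R$. Let $\varphi$ be convex and continuous on $H$, with strongly monotone and linearly bounded subdifferential $A$, and put $A^\eps=(\eps I+A^{-1})^{-1}$. Suppose that $A^{-1}:H\to H$ has a G\^ateaux derivative $L(\cdot)$ and that:
\begin{itemize}
\item[(a)] if $x_\eps\wto x$ in $V$ and $A^\eps x_\eps\wto y\in Ax$ in $H$ as $\eps\searrow0$, then $L(A^\eps x_\eps)g\to L(y)g$ for all $g\in H$;
\item[(b)] for some $\eta\in(1/4,1/2)$ and each $g$ in a set $Z\subset V$ dense in $H$, $|R^\eta L(A^\eps x)g|$ is bounded uniformly for $\eps>0$ and $x$ in bounded subsets of $V$.
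\end{itemize}
Then $A$ is regular at every point of $A(V)$ in every direction.
\end{prop}

\begin{proof}
By \eqref{eq:Q} we may take $g\in Z$. Let $s_n\searrow0$ and $y_n\in Ax_n$ with $\norm{x_n}_V\le N$ and $y_n\to y\in Ax$ in $V^*$. Fix $\kappa\in(0,1)$ and $\kappa'>0$. Put $\lambda=\kappa s_n^2$, $\mu=\kappa's_n^2$, and, for $|\sigma|\le s_n$,
$$f_n(\sigma):=\min_{\zeta\in H}\Big\{\Delta(x_n,\zeta)+\frac\lambda2|\zeta|^2+\frac1{2\mu}\norm{y_n+\sigma g-\zeta}_{V^*}^2\Big\}.$$
The minimizer $\zeta_\sigma$ satisfies
\begin{equation}\label{eq:EL}
k_\sigma:=\mu^{-1}R^{-1}(y_n+\sigma g-\zeta_\sigma)=A^{-1}\zeta_\sigma+\lambda\zeta_\sigma-x_n .
\end{equation}
Thus $\zeta_\sigma=A^\lambda(x_n+k_\sigma)$, and $f_n'(\sigma)=(k_\sigma,g)$. The competitor $y_n+\sigma g$ gives $f_n(\sigma)\le Cs_n^2$ and $f_n(0)\le C\kappa s_n^2$. Hence, uniformly in $\sigma$, $k_\sigma$ is bounded in $V$, $\zeta_\sigma$ is bounded in $H$, $\zeta_\sigma\to y$ in $V^*$, and $k_\sigma\to0$ in $H$ by strong convexity.

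Set $L_\sigma=L(\zeta_\sigma)+\lambda I$, which is symmetric as the derivative of a gradient. By (a) and (b), $L_\sigma g\to L(y)g$ and $R^\eta L_\sigma g$ is bounded, uniformly in $\sigma$. (In order to apply (a), complete a sequence to a family by the same construction with $y_n=y$.)

By \eqref{eq:EL} and monotonicity, $\sigma\mapsto(k_\sigma,\zeta_\sigma)\in V\times H$ is Lipschitz. Almost everywhere, $\dot k=L_\sigma\dot\zeta$ and $\mu R\dot k=-d$, where $d:=\dot\zeta-g$. So $f_n''=(L_\sigma g,g)-X$, where by interpolation
$$X:=-(L_\sigma g,d)=(L_\sigma d,d)+\mu^{-1}\norm d_{V^*}^2\ge\lambda|d|^2+\mu^{-1}\norm d^2_{V^*}\ge\lambda^{1-2\eta}\mu^{-2\eta}|R^{-\eta}d|^2 .$$
Since also $X\le|R^\eta L_\sigma g|\,|R^{-\eta}d|$, we get $X=O(s_n^{8\eta-2})$. Therefore $f_n''\to(L(y)g,g)$ uniformly. From $f_n(\pm\sqrt\kappa s_n)\ge0$ we infer $|f_n'(0)|\le C\sqrt\kappa s_n$, so that
\begin{equation}\label{eq:fn}
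\limsup_n\big|s_n^{-2}f_n(s_n)-\tfrac12(L(y)g,g)\big|\le C\sqrt\kappa ,
\end{equation}
with $C$ independent of $\kappa$ and $\kappa'$.

By \eqref{eq:fen} with $y'=\zeta_{s_n}$ and Young's inequality, $Q^+_{N,s_n}(y_n;g)\le s_n^{-2}f_n(s_n)+2N^2\kappa'$. Letting $\kappa,\kappa'\to0$ gives $Q^+(y;g)\le\frac12(L(y)g,g)$. If $y_n=y$, the minimizer in the definition of $Q^-_{N,s_n}$ provides a competitor $y+s_ng+z$ which is bounded in $H$. Hence $s_n^{-2}f_n(s_n)\le Q^-_{N,s_n}(y;g)+C\kappa+N^2/(2\kappa')$. Letting $\kappa\to0$ and $\kappa'\to\infty$ in \eqref{eq:fn} gives $Q^-(y;g)\ge\frac12(L(y)g,g)$.
\end{proof}

\section{A generalized It\^o's inequality}\label{sec:ito}

By a \emph{weight} we mean a process $\theta(t)=\Xi\rho(t)$, where $0\le\rho\in C_c^\infty(a,T)$ and $\Xi\ge0$ is bounded and $\cF_a$-measurable, for some $a\in(0,T)$.

\begin{prop}[It\^o's inequality]\label{prop:ito}
Assume {\rm(A1)}. Let $u\in L^p(\Omega_T;V)$, $w\in L^{p'}(\Omega_T;V^*)$, $f\in L^2(\Omega_T;H)$, and $\Gamma\in L^q(\Omega_T;\cL^2)$ be progressively measurable. Let $v$ be adapted, with $dv+w\,dt=f\,dt+\Gamma\,dW$, $v\in Au$ a.e., and $\varphi^*(v)\in L^1(\Omega_T)$. Then, for every weight $\theta$,
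$$\E\int_0^T\big(\theta'\varphi^*(v)+\theta\,(f,u)+\theta\,\cQ^-(v;\Gamma)\big)\,dt\le\E\int_0^T\theta\ip wu\,dt .$$
\end{prop}

\begin{proof}
By (P2), $u\in L^2(\Omega_T;H)$. For small $h>0$ multiply the identity
$$\varphi^*(v(t+h))-\varphi^*(v(t))-\ip{v(t+h)-v(t)}{u(t)}=\Delta(u(t),v(t+h))$$
by $\theta(t)/h$ and integrate over $\Omega_T$. The stochastic integral has zero mean. As $h\searrow0$, the left-hand side thus tends to $\E\int_0^T(-\theta'\varphi^*(v)+\theta\ip{w-f}u)\,dt$.

On the right write $v(t+h)=v(t)+\sqrt h\,\xi_h(t)+z_h(t)$ with $z_h(t)=-\int_t^{t+h}w\,ds$. Set $g_h(t)=h^{-1/2}\Gamma(t)(W(t+h)-W(t))$. Then $g_h$ is bounded in $L^q(\Omega_T;H)$. Moreover $\xi_h-g_h\to0$ in $L^2(\Omega_T;H)$, by the It\^o isometry and the continuity of translations. The set $\{\norm{z_h}_{V^*}>Nh\}$ has measure at most $C/N$, and outside it
$$h^{-1}\Delta(u(t),v(t+h))\ge Q^-_{N,\sqrt h}(v(t);\xi_h(t)).$$
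By \eqref{eq:Q} and H\"older's inequality, the integrated right-hand side is therefore at least
$$\E\int_0^T\theta\,Q^-_{N,\sqrt h}(v;g_h)\,dt-CN^{2/q-1}-o(1).$$
Given $\cF_t$, the law of $g_h(t)$ is $\cN_{\Gamma(t)}$. We conclude by Fatou's lemma, letting $h\searrow0$ and then $N\to\infty$.
\end{proof}

\section{Existence of martingale solutions: Proof of Theorem \ref{th:1}}\label{sec:exist}

\subsection{The approximated problem}
Let $\tau=T/n$ and $t_k=k\tau$. The operators $A$ and $B$ are maximal monotone and everywhere defined, and $A+\tau B$ is coercive. Hence $A+\tau B$ is onto \cite[Ch.~2]{Ba}. We can thus solve recursively, with $v^k\in Au^k$ and $w^k\in Bu^k$,
\begin{gather*}
v^0+\tau w^0=v_0,\qquad v^{k+1}+\tau w^{k+1}=v^k+\xi^k,\\
\xi^k:=\int_{t_k}^{t_{k+1}}F(s,u^k)\,ds+\int_{t_k}^{t_{k+1}}G(s,u^k)\,dW .
\end{gather*}
The relation between the right-hand side and the solution triple is closed. It has a universally measurable selection by the Jankov--von Neumann theorem, so $(u^k,v^k,w^k)$ can be chosen $\cF_{t_k}$-measurable. Let $(u_n,v_n,w_n)$ equal $(u^k,v^k,w^k)$ on $[t_k,t_{k+1})$.

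Testing with $u^{k+1}$ gives
\begin{equation}\label{eq:en}
\varphi^*(v^{k+1})-\varphi^*(v^k)+\tau\ip{w^{k+1}}{u^{k+1}}=(\xi^k,u^k)+r^k,
\end{equation}
where, by (P2),
\begin{equation}\label{eq:r}
r^k:=(\xi^k,u^{k+1}-u^k)-\Delta(u^{k+1},v^k)\le|\xi^k|^2/(2c_A).
\end{equation}
Likewise $\varphi^*(v^0)+\tau\ip{w^0}{u^0}\le\varphi^*(v_0)$.

\begin{lem}[A priori estimate]\label{lem:est}
Let $Y_m$ be the norm in $L^{q/2}(\Omega)$ of $\max_{k\le m}\varphi^*(v^k)+\tau\sum_{k\le m}\norm{u^k}_V^p$. Then $Y_n\le C$, independently of $n$.
\end{lem}

\begin{proof}
By (A3), (P2), and the Burkholder--Davis--Gundy and Young inequalities,
\begin{gather*}
\norm{\xi^k}^2_{L^q(\Omega;H)}\le C\tau(1+Y_k),\\
\Big\|\max_{l\le m}\Big|\sum_{k<l}(\xi^k,u^k)\Big|\Big\|_{L^{q/2}(\Omega)}\le\delta Y_{m-1}+C_\delta\Big(1+\tau\sum_{k<m}Y_k\Big)
\end{gather*}
for every $\delta>0$. Summing \eqref{eq:en} and using (A2), we find $Y_m\le C+\frac12Y_{m-1}+C\tau\sum_{k<m}Y_k$. The discrete Gronwall lemma applies.
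\end{proof}

\subsection{Passage to the limit}\hfill

\noindent{\bf Stochastic compactness.}
Put
$$Z_n=\int_0^\cdot w_n\,ds,\qquad M_n=\int_0^\cdot F(s,u_n)\,ds+\int_0^\cdot G(s,u_n)\,dW,\qquad\bar v_n=v_0-Z_n+M_n.$$
By Lemma~\ref{lem:est} and Kolmogorov's criterion (recall $q>2$), $Z_n$ and $M_n$ are bounded in probability in $C^\gamma([0,T];V^*)$ and $C^\gamma([0,T];H)$, respectively, for some $\gamma>0$. As $v^k=v_0-Z_n(t_{k+1})+M_n(t_k)$, we have $\sup_t\norm{\bar v_n-v_n}_{V^*}\to0$ in probability. By (P1) and the Arzel\`a--Ascoli theorem, $\bar v_n$ and $M_n$ are tight in $C^0([0,T];V^*)$, and hence so is $Z_n$.

Regard $W$ as a continuous process in a Hilbert--Schmidt extension of $U$. By Skorokhod's theorem, along a subsequence and on a new probability space,
$$X_n:=(\bar v_n,Z_n,W_n)\to X=(v,Z,W)\quad\text{uniformly on $[0,T]$, almost surely.}$$
The discrete variables are measurable functions of the initial datum and the noise, so we recompute them from $(\bar v_n(0),W_n)$. We may assume that also $v_n\to v$ uniformly, almost surely. The increments of $W$ after time $t$ are independent of $X_{|[0,t]}$, since this property passes to the limit. Thus $W$ is a Wiener process for the augmented filtration of $X$. Moreover $w_n\wto w:=Z'$ in $L^{p'}(\Omega_T;V^*)$, and we take for $w$ the left derivative of $Z$.

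By Fatou's lemma, $\liminf_n\norm{u_n}_V<\infty$ a.e. By (P3), $u:=A^{-1}v$ is then defined a.e., and at almost every point
\begin{equation}\label{eq:pt}
u_n\wto u,\quad\varphi^*(v_n)\to\varphi^*(v)\qquad\text{along every subsequence with $\norm{u_n}_V$ bounded.}
\end{equation}
The set $\{\norm{u_n}_V>N\}$ has measure at most $C/N$. Consequently $|u_n-u|\to0$ and $\varphi^*(v_n)\to\varphi^*(v)$ in measure. By Lemma~\ref{lem:est},
$$u_n\to u\ \text{ in }L^2(\Omega_T;H),\qquad u_n\wto u\ \text{ in }L^p(\Omega_T;V),\qquad\varphi^*(v_n)\to\varphi^*(v)\ \text{ in }L^1(\Omega_T).$$
Hence $F(\cdot,u_n)\to f:=F(\cdot,u)$ and $G(\cdot,u_n)\to\Gamma:=G(\cdot,u)$ in $L^2$. Uniform convergence of the Wiener processes and $L^2$ convergence of the integrands imply that the stochastic integrals converge in probability in $L^2(0,T;H)$ \cite[Lem.~2.1]{DGT}. This proves \eqref{eq:sol}. Estimate \eqref{eq:mom} follows by lower semicontinuity.

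\smallskip
\noindent{\bf Identification of $w$ under (i).}
For $e\in V$ define the measurable function
$$\Lambda_e:=\sup_N\ \limsup_{n\,:\,\norm{u_n}_V\le N}\ip{w_n}e,$$
where an upper limit over finitely many indices is $-\infty$. Then $\Lambda_e>-\infty$ a.e. As above, $(\ip{w_n}e-\Lambda_e)_+\to0$ in measure. Integrating over subsets of $\{|\Lambda_e|\le m\}$ and using uniform integrability, we get $\ip we\le\Lambda_e$ a.e. This holds simultaneously for all $e$ in a countable dense set. Where (i) holds, \eqref{eq:pt} gives $\Lambda_e\le\max_{y\in Bu}\ip ye$. Since $Bu$ is closed, convex, and bounded, $w\in Bu$ there.

\smallskip
\noindent{\bf Identification of $w$ under (ii).}
Let $\Xi\ge0$ be a bounded continuous function of paths restricted to $[0,a]$, and let $0\le\rho\in C_c^\infty(a,T)$. Put $\theta_n=\Xi(X_n)\rho$ and $\theta=\Xi(X)\rho$. We claim that
\begin{equation}\label{eq:up}
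\limsup_n\E\sum_k\theta_n(t_k)r^k\le\E\int_0^T\theta\,\cQ^+(v;\Gamma)\,dt .
\end{equation}
For $t\in[t_k,t_{k+1})$ set
$$\xi_n(t)=\tau^{-1/2}\xi^k,\qquad g_n(t)=\tau^{-1/2}G(t,u^k)(W_n(t_{k+1})-W_n(t_k)).$$
Then $g_n$ is bounded in $L^q(\Omega_T;H)$. Also $\xi_n-g_n\to0$ in $L^2(\Omega_T;H)$, because translations are equicontinuous on the convergent sequence $G(\cdot,u_n)$. If $\norm{u^k}_V,\norm{u^{k+1}}_V\le N$, then $r^k\le\tau Q^+_{N,\sqrt\tau}(v^k;\xi_n(t))$. On the remaining set, of measure at most $C/N$, we use \eqref{eq:r}.

By \eqref{eq:Q} we may replace $\xi_n$ by $g_n$, condition on the past up to $t_k$, and then replace $G(t,u_n)$ by $\Gamma$, with a total error $o(1)$. Thus $\E\sum_k\theta_n(t_k)r^k$ is at most
$$\E\int_0^T\theta\,1_{\{\norm{u_n}_V\le N\}}\int_HQ^+_{N,\sqrt\tau}(v_n;g)\,\cN_\Gamma(dg)\,dt+CN^{2/q-1}+o(1).$$
The reverse Fatou lemma, followed by $N\to\infty$, yields \eqref{eq:up}.

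Fix $y\in Bx$. In \eqref{eq:en} use $\ip{w^{k+1}}{u^{k+1}}\ge\ip{w^{k+1}}x+\ip y{u^{k+1}-x}$. Multiply by $\theta_n(t_k)$, sum by parts, take expectations, and let $n\to\infty$. We obtain
$$\E\int_0^T\theta\big(\ip wx+\ip y{u-x}\big)\,dt\le\E\int_0^T\big(\theta'\varphi^*(v)+\theta\,(f,u)+\theta\,\cQ^+(v;\Gamma)\big)\,dt.$$
With Proposition~\ref{prop:ito} this gives $\E\int_0^T\theta Y\,dt\ge0$, where
$$Y:=\ip{w-y}{u-x}+\cQ^+(v;\Gamma)-\cQ^-(v;\Gamma)\in L^1(\Omega_T).$$
Let $a$ be a Lebesgue point of $t\mapsto Y(t)\in L^1(\Omega)$, and let $\rho$ concentrate at $a$. Then $\E[\Xi(X)Y(a)]\ge0$ for all $\Xi$. As $Y(a)$ is a measurable function of $X_{|[0,a]}$, it follows that $Y\ge0$ a.e.

Finally let $(x,y)$ run through a countable dense subset of the graph of $B$. At almost every point where (ii) holds, we get $\ip{w-y}{u-x}\ge0$ for all $y\in Bx$. By maximality, $w\in Bu$. \qed

\section{Nonexistence: Proof of Theorems \ref{th:2} and \ref{th:3}}\label{sec:non}

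\subsection{Operators which are not weakly closed}
In view of Theorem~\ref{th:1}, only the last assertion of Theorem~\ref{th:2} needs a proof. Suppose that $b_k\wto0$ in $V$, $w_k\in B(x_*+b_k)$, and $w_k\wto w_*\notin Bx_*$. By maximality there are $e\in V$ and $w^\circ\in B(x_*+2e)$ with $2\beta:=\ip{w_*-w^\circ}e>0$. Our assumptions are invariant under translations of $V$, up to normalizing $\varphi(0)$. So we may assume $x_*=-e$, that is,
$$w_k\in B(b_k-e),\qquad w^\circ\in Be .$$
Choose $f\in H$ with $(f,e)=\frac12\ip{w_*+w^\circ}e$. Since $V$ is necessarily infinite-dimensional, we can also choose $g\in V$ with $|g|=1$ and $(g,e)=0$. Set
$$\ell_k:=w_k-w_*-\ip{w_k-w_*}g\,g .$$
Then $\ell_k\wto0$ and $\ip{\ell_k}g=0$. From $\ip{w_k-w^\circ}{b_k-2e}\ge0$ we get $\liminf_k\ip{\ell_k}{b_k}\ge4\beta$.

A weakly null sequence bounded away from zero has a basic subsequence (Bessaga--Pe\l czy\'nski). In the superreflexive space $V^*$, such a subsequence satisfies $\norm{\sum c_k\ell_k}_{V^*}\le C(\sum|c_k|^{r'})^{1/r'}$ for some $r'\in(1,\infty)$, by the theorem of Gurari\u\i--Gurari\u\i\ and James \cite{J}. By duality we may thus assume, with $r$ the conjugate exponent,
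\begin{equation}\label{eq:james}
\ip{\ell_k}{b_k}\ge\beta,\qquad\sum_k|\ip{\ell_k}x|^r\le C\norm x_V^r\quad\forall\,x\in V.
\end{equation}
These bounds are inherited by subsequences. From now on $\eps>0$ is small, and the constants $C$ do not depend on it.

\smallskip
\noindent{\bf Construction of $A$.}
Take a Whitney decomposition \cite[Ch.~VI]{St} of the half-plane $\{(X,Y):Y>0\}$ into dyadic squares of a grid rotated by $45^\circ$. The rotation ensures that no edge is horizontal. Let $S_1,S_2,\dots$ be the squares meeting the unit disc, and let $\delta_k\le1$ be their sides. Then $\sum\delta_k^2<\infty$, and $\sqrt2\delta_k\le Y\le5\sqrt2\delta_k$ on $S_k$.

Pick smooth $\chi_k$ with values in $[0,1]$, supported in the interior of $S_k$, and equal to $1$ at the points of $S_k$ at distance at least $\eps\delta_k/2$ from $\partial S_k$. We can arrange $|D^i\chi_k|\le C(\eps\delta_k)^{-i}$ for $i=1,2$. Pick also a smooth $\vartheta:\Rz\to\Rz$ with
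$$\vartheta'=1\text{ on }[-1,1],\qquad|\vartheta|\le C/\eps,\qquad|\vartheta'|\le1,\qquad|\vartheta''|\le C\eps .$$

Put $\kappa_k=\eps^4\delta_k^2$. Since $b_k\wto0$ and $\ell_k\wto0$, we can select inductively a subsequence such that $|b_k|\le2^{-k-1}\kappa_k$ and $|\ip{\ell_j}{b_k}|\le2^{-j-k-1}\kappa_j\kappa_k$ for $j\ne k$. Let $H_0$ be the completion of $V$ for the scalar product
$$(x,x')_0:=(x,x')+\sum_j\kappa_j\ip{\ell_j}x\ip{\ell_j}{x'}.$$
The embedding $V\subset H_0$ is compact because $\sum\kappa_j<\infty$. Define $\iota:H_0\to V^*$ by $\ip{\iota h}x=(h,x)_0$, and note that $\iota g=g$. Set $a_k(h):=(h,b_k)_0/\kappa_k$. By our selection and \eqref{eq:james}, $|b_k|_0^2\le C\kappa_k$ and, for $x\in V$,
\begin{equation}\label{eq:ak}
|a_k(x)-\ip{\ell_k}{b_k}\ip{\ell_k}x|\le C2^{-k}\norm x_V,\qquad\sum_k|a_k(x)|^r\le C\norm x_V^r .
\end{equation}

With $Ph:=((h,g)_0,(h,e)_0)$ define on $H_0$
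$$\phi(h):=\sum_k\kappa_k\,\chi_k(Ph)\,\vartheta(a_k(h)).$$
The terms have disjoint supports. The Hessian of the $k$-th term has norm at most
$$C\kappa_k\big((\eps\delta_k)^{-2}\eps^{-1}+(\eps\delta_k)^{-1}\kappa_k^{-1/2}+\eps\kappa_k^{-1}\big)\le C\eps .$$
The series of the gradients,
$$\nabla\phi=\sum_k\big(\chi_k\vartheta'(a_k)\,b_k+\kappa_k\vartheta(a_k)(\partial_1\chi_k\,g+\partial_2\chi_k\,e)\big),$$
converges uniformly in $H_0$. Hence $\nabla\phi$ is $\frac12$-Lipschitz on $H_0$ for small $\eps$. In addition $\norm{\nabla\phi}_V\le C$.

Let $\varphi$ be the restriction to $V$ of the conjugate in $H_0$ of $\frac12|\cdot|_0^2+\phi$. This conjugate is $C^1$ and strongly convex on $H_0$, so (A1) holds. Moreover
$$v\in Au\iff v=\iota h\ \text{ with }\ u=h+\nabla\phi(h).$$
Let $\sigma=\eps^{-4-r}$. We claim that, for small $\eps$, the problem
\begin{equation}\label{eq:bad}
d(Au)+Bu\,dt\ni f\,dt+\sigma g\,dW,\qquad v_0=0,
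\end{equation}
has no martingale solution on any interval. Suppose the contrary along a sequence $\eps\searrow0$. By restriction we may assume $T\le\eps^2\sigma^{-2}$.

\smallskip
\noindent{\bf Energy estimate.}
Write $v=\iota h$, $z:=h-\sigma Wg$, and $(X,Y):=Ph$. Then
\begin{gather*}
u=z+\sigma Wg+\nabla\phi(h),\qquad\iota z=\int_0^\cdot(f-w)\,ds,\\
X=\sigma W+\ip{\iota z}g,\qquad Y=\ip{\iota z}e .
\end{gather*}
Let $\Lambda:=\ip{w-f}z-\frac d{dt}|Y|$. The deterministic chain rule in the triple $(V,H_0,V^*)$ and (A2) give, for some $c>0$,
\begin{equation}\label{eq:Lam}
\int_0^t\Lambda\,ds=-\tfrac12|z(t)|_0^2-|Y(t)|\le0,\qquad\Lambda\ge c\norm u_V^p-C(1+|\sigma W|^p).
\end{equation}
Endow $\Omega_T$ with the probability $\Qz=\P\otimes dt/T$. We write $o(1)$ for quantities tending to zero in $\Qz$-probability as $\eps\searrow0$. By \eqref{eq:Lam}, $u$ and $z$ are bounded in $L^p(\Qz;V)$, $w$ is bounded in $L^{p'}(\Qz;V^*)$, and $\E\sup_t|z|_0^2\le CT$. Hence $\sigma W$, $X$, and $Y$ are $o(1)$. By density of $H$ in $V^*$, also $\ip yz=o(1)$ for each fixed $y\in V^*$.

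\smallskip
\noindent{\bf The effect of the noise.}
Call $(\omega,t)$ \emph{bad} if, for some $k$, the point $(X,Y)(t)$ lies in $S_k$ and either it is within $\eps\delta_k$ of $\partial S_k$ or $|a_k(z(t))|>\sqrt\eps$. We show that $\Qz(\text{bad})\to0$.

Let $M(t)=\sup_{0<s\le t}s^{-1}\int_{t-s}^t\norm{f-w}_{V^*}$. By the maximal inequality, $\Qz(M>1/\eps)\le C\eps$. Fix a dyadic $\delta\le1$ and put $s=\eps^6\delta^2$. Suppose that $M(t)\le1/\eps$ and that $(\omega,t)$ is bad for a square $S_k$ of side $\delta$.

From $\delta\le Y(t)\le Ct/\eps$ we get $t>s$. Furthermore $\norm{\iota z(t)-\iota z(t-s)}_{V^*}\le\eps^5\delta^2$. Therefore $|a_k(z(t))-a_k(z(t-s))|\le C\eps$ and $Y(t-s)\in[\delta,8\delta]$, and $(X,Y)(t)$ is within $\eps\delta$ of
$$\Pi:=\big(X(t-s)+\sigma(W(t)-W(t-s)),\ Y(t-s)\big).$$
It follows that $\Pi$ belongs to one of two $\cF_{t-s}$-measurable sets:
\begin{itemize}
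\item the $2\eps\delta$-neighbourhood of the grid lines of mesh $\delta$;
\item the $\eps\delta$-neighbourhood of the squares $S_j$ of side $\delta$ with $|a_j(z(t-s))|>\eps$.
\end{itemize}

Given $\cF_{t-s}$, the point $\Pi$ is Gaussian on a horizontal line, with standard deviation $\sigma\sqrt s=\eps^{-1-r}\delta$. The first set meets this line in a $\sqrt2\delta$-periodic set of density at most $C\eps$. So its conditional probability is at most $C\eps$. By \eqref{eq:ak}, the second set involves at most $C\eps^{-r}\norm{z(t-s)}_V^r$ squares, each contributing at most $C\eps^{1+r}$.

Integrate in $t$, shift time by $s$, and sum over $\delta$. Since $\sum_\delta1_{[\delta,8\delta]}\le4$,
$$\Qz(\text{bad})\le C\eps+C\int\min\{1,\eps(1+\norm z_V^r)\}\,d\Qz\to0 .$$

\smallskip
\noindent{\bf Conclusion.}
On $\{Y>0\}$, outside a set of vanishing $\Qz$-measure, the point is not bad and $(X,Y)\in S_k$ for some $k$. The index $k$ tends to infinity in probability, because $Y=o(1)$. There $a_k(z)=o(1)$ and $a_k(h)=a_k(z)+\sigma Wa_k(g)=o(1)$. Hence $u=b_k+z+o(1)$ in $V$. By \eqref{eq:james} and \eqref{eq:ak} we have $\ip{\ell_k}z=o(1)$, and thus $\ip{w_k}z=o(1)$. Since $\dot Y=\ip{f-w}e$, monotonicity yields
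$$0\le\ip{w-w_k}{u-b_k+e}=\ip{w-f}z+\ip{w-w_*}e+o(1)=\ip{w-f}z-\dot Y-\beta+o(1).$$
On $\{Y\le0\}$ we have $u=z+o(1)$ in $V$, and
$$0\le\ip{w-w^\circ}{u-e}=\ip{w-f}z+\dot Y-\beta+o(1).$$
As $\dot Y=0$ a.e.~on $\{Y=0\}$, both inequalities say that $\Lambda\ge\beta-o(1)$. The negative parts of $\Lambda$ are uniformly integrable by \eqref{eq:Lam}. So $\liminf\int\Lambda\,d\Qz\ge\beta>0$, which contradicts the first relation in \eqref{eq:Lam}. This proves the claim about \eqref{eq:bad}, and Theorem~\ref{th:2}. \qed

\subsection{The parabolic system}
We turn to Theorem~\ref{th:3}. All constants $C$, and those implicit in $O(\cdot)$, are absolute.

\smallskip
\noindent{\bf Construction of $j$.}
Take smooth functions $\chi_n$, $n\ge0$, with $\sum\chi_n^2=1$ on $(0,\infty)$ and $|\chi_n^{(i)}|\le C2^{ni}$ for $i\le2$. Let $\chi_0$ be supported in $[1/2,\infty)$, and $\chi_n$ in $[2^{-n-1},2^{-n+1}]$ for $n\ge1$. With $\delta_n=\eps^24^{-n}$ set
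$$\phi(a,b):=-\sum_n\chi_n(b)\,\delta_n^2\cos(a/\delta_n),\qquad j(a,b):=\tfrac12(a^2+b^2)+\eps\phi(a,b).$$
Let $m:=\phi_{aa}=\sum_n\chi_n(b)\cos(a/\delta_n)$, so that $|m|\le2\cdot1_{\{b>0\}}$. Expanding the square gives $m^2=\frac121_{\{b>0\}}+\Psi_a$, where
$$\Psi:=\sum_n\delta_n\Big(\tfrac14\chi_n^2\sin\tfrac{2a}{\delta_n}+\chi_n\chi_{n+1}\big(\tfrac13\sin\tfrac{3a}{\delta_n}+\tfrac15\sin\tfrac{5a}{\delta_n}\big)\Big).$$
With $\bar b:=\min\{b_+,1\}$ we have
\begin{equation}\label{eq:small}
|\phi|+|\phi_a|+|\phi_b|+|\phi_{ab}|+|\phi_{bb}|+|\Psi|+|\Psi_b|\le C\eps^2\,\bar b .
\end{equation}
In particular $\nabla\phi$ and $\Psi$ are $C$-Lipschitz and vanish on $\{b\le0\}$.

Write $c=\cos x$, $K=\eps^{-2}$, and $'=\partial_x$. System \eqref{eq:sys} is \eqref{eq:0} with $\varphi(u)=\int_\Tz j^*(u)\,dx$, $G=(1,0)$, and
$$Bu=-u''+K^2u+\big(0,K|u_1'-c|-K|c|\big),\qquad F(u)=K^2u+\big(\sin x,\,c^2-K|c|\big).$$
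The operator $B:V\to V^*$ is Lipschitz and strongly monotone, and $B0=0$. The operator $A$ is strongly monotone and Lipschitz on $H$. Its Yosida approximations act pointwise by monotone Lipschitz maps fixing $0$. So $(A^\lambda u,u-u'')\ge0$ by integration by parts. Finally $A^{-1}v_0=v_0\in V$. All conditions of Remark~\ref{rem:SS} are thus met.

Suppose that a martingale solution exists, without loss of generality with $T\le1$. Write $v=(a,b)$, $\rho:=u_1'-c$, and $r:=a-\sin x-W$. Then $r(0)=b(0)=0$ and
\begin{gather}
\partial_tr=\rho',\qquad\partial_tb=u_2''+c^2-K|\rho|,\label{eq:rb}\\
c+\rho=(1+\eps m)a'+\eps\phi_{ab}b',\qquad u_2'=(1+\eps\phi_{bb})b'+\eps\phi_{ab}a',\qquad a'=c+r'.\label{eq:chain}
\end{gather}
Let $S=\{b>0\}$, $\av{\,\cdot\,}=\E\int_0^T\!\int_\Tz\cdot\,dx\,dt$, and $\mu:=\av{1_Sc^2}$. We shall prove that $\mu=0$.

\smallskip
\noindent{\bf Energy estimates.}
By \eqref{eq:small} and \eqref{eq:chain}, $u_2'b'\ge\frac12|b'|^2-C\eps^2\bar b^2|a'|^2$. Test the equation for $b$ with $\min\{b_+/\kappa,1\}$. The diffusion term contributes at most $C\kappa\iint|a'|^2$ to the right-hand side. Letting $\kappa\searrow0$, we get pathwise
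$$\int_\Tz b_+(t)+K\int_0^t\!\!\int_\Tz1_S|\rho|\le\int_0^t\!\!\int_\Tz1_Sc^2 .$$
Next test \eqref{eq:rb} with $r$ and $b_+$. The first test gives $\iint\rho r'\le0$, with integrals over $(0,T)\times\Tz$. Thus
\begin{gather*}
\iint(|r'|^2+\rho^2)\le\iint|\rho-r'|^2\le C\eps^2\iint1_S(|a'|^2+|b'|^2),\\
\iint1_S|b'|^2\le2\iint b_++C\eps^2\iint1_S|a'|^2 .
\end{gather*}
We insert $a'=c+r'$, absorb the small terms pathwise, and take expectations. The result is
\begin{equation}\label{eq:mu}
\begin{gathered}
\E\int_\Tz b_+(T)+\av{b_+}+\av{1_S(|a'|^2+|b'|^2)}\le C\mu,\\
\av{1_S|\rho|}+\av{|r'|^2+\rho^2}\le C\eps^2\mu .
\end{gathered}
\end{equation}

\smallskip
\noindent{\bf Two evaluations of $\av{c^2m}$.}
Since $da=\rho'\,dt+dW$ and $\phi(v_0)=0$, It\^o's formula gives
$$\E\int_\Tz c^2\phi(v(T))=\tfrac12\av{c^2m}-\av{\rho\,(c^2\phi_a)'}-\av{u_2'\,(c^2\phi_b)'}+\av{c^2\phi_b(c^2-K|\rho|)}.$$
For the smooth partial sums of $\phi$ this follows by mollification in $x$, as $v\in L^2(0,T;V)$. It extends to $\phi$ by dominated convergence.

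By \eqref{eq:small} and \eqref{eq:mu}, every term is $O(\eps^2\mu)$, except possibly $\frac12\av{c^2m}$ and the part $\av{c^2m\rho a'}$ of the next term. For the latter,
$$|\av{c^2m\rho a'}|\le2\av{1_S|\rho|}+2\av{|\rho||r'|}\le C\eps^2\mu.$$
Hence
\begin{equation}\label{eq:one}
\av{c^2m}=O(\eps^2\mu).
\end{equation}

On the other hand, multiply the first relation in \eqref{eq:chain} by $cm$ and use
$$(m+\eps m^2)a'=\tfrac\eps21_Sa'+\big((\phi_a+\eps\Psi)(v)\big)'-(\phi_{ab}+\eps\Psi_b)b'.$$
We integrate the middle term by parts. Then \eqref{eq:small} and \eqref{eq:mu} give
\begin{equation}\label{eq:two}
\av{c^2m}=\tfrac\eps2\av{1_Sc\,(c+r')}+O(\eps^2\mu)=\tfrac\eps2\mu+O(\eps^2\mu).
\end{equation}

For small $\eps$, \eqref{eq:one} and \eqref{eq:two} force $\mu=0$. By \eqref{eq:mu}, $b\le0$ and $\rho=0$. But then \eqref{eq:rb} gives $\int_\Tz b(t)\,dx=\pi t>0$, a contradiction. \qed

\section{Applications}\label{sec:appl}

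\subsection{Equations and systems with multivalued graphs}
Let $\OO\subset\Rz^d$ be a bounded domain, $V=W_0^{1,p}(\OO)^n$, and $H=L^2(\OO)^n$. Let $2\le m<p^*$, where $p^*=dp/(d-p)$ if $p<d$ and $p^*=\infty$ otherwise. Take a strongly convex $\hat\alpha:\Rz^n\to\Rz$ with $\hat\alpha(0)=0$ and $\hat\alpha\le C(1+|\cdot|^m)$, and set $\alpha=\partial\hat\alpha$.

The functional $\varphi(u)=\int_\OO\hat\alpha(u)$ is continuous on $L^m(\OO)^n$. So it satisfies (A1), and $Au$ consists of the measurable selections of $\alpha(u)$. Equation \eqref{eq:00} corresponds to $Bu=-\operatorname{div}\beta_1(\nabla u)+\beta_0(u)$, with maximal monotone graphs of growth $p-1$ and $\beta_1$ $p$-coercive. Nonlocal operators $B$ are admissible as well.

\begin{thm}[Existence for superposition operators]\label{th:4}
In this setting assume {\rm(A2)--(A4)}. Problem \eqref{eq:0} has a martingale solution satisfying \eqref{eq:mom} in each of the following cases:
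\begin{itemize}
\item[(a)] $B$ is weakly closed;
\item[(b)] $\alpha(u)=\alpha_1(u_1)\times\dots\times\alpha_n(u_n)$ and, for each $i$, either $\alpha_i^{-1}\in C^1(\Rz)$, or $\alpha_i$ is Lipschitz and of class $C^1$ outside a closed null set $E_i$.
\end{itemize}
\end{thm}

\begin{proof}
Case (a) is contained in Theorem~\ref{th:1}. In case (b) put $E_i=\emptyset$ for graphs of the first kind. We first show that $A$ is regular at $v\in Au$ in any direction $g$ with $g_i=0$ a.e.~on $\{u_i\in E_i\}$ for all $i$. The computation is componentwise, so we drop the index and write $\zeta=\alpha^{-1}$.

Let $s_k\searrow0$ and $v_k\in Au_k$, with $u_k$ bounded in $V$ and $v_k\to v$ in $V^*$. The pointwise Fenchel inequality gives
$$Q^+_{N,s_k}(v_k;g)\le\int_\OO\int_0^1g\,\frac{\zeta(v_k+\lambda s_kg)-\zeta(v_k)}{s_k}\,d\lambda\,dx .$$
Along a subsequence $u_k\to u$ a.e., hence $\operatorname{dist}(v_k,\alpha(u))\to0$ a.e. Where $u\notin E$, the function $\zeta'$ is continuous near the interval $\alpha(u)$ and constant on it. Since $\zeta$ is Lipschitz, dominated convergence gives $Q^+(v;g)\le\frac12\int_{\{u\notin E\}}\zeta'(v)g^2$.

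On the open set $O=\zeta(\{y\notin\alpha(E):\zeta'(y)>0\})$ the graph $\alpha$ is a $C^1$ function. Let $h=\chi\,\vartheta(u)\in V$, with $\chi\in C_c^\infty(\OO)$ and $\vartheta\in C_c^\infty(O)$. Using \eqref{eq:fen} with $x'=u+sh$ we find
$$Q^-(v;g)\ge\int_\OO\big(gh-\tfrac12\alpha'(u)h^2\big).$$
The supremum over $\chi$ and $\vartheta$ is $\frac12\int_{\{u\in O\}}g^2/\alpha'(u)=\frac12\int_{\{u\notin E\}}\zeta'(v)g^2$. This proves regularity.

Now take $(u,v,w)$ from Theorem~\ref{th:1}, and consider a component of the second kind. Its paths satisfy $v=\alpha(u)\in L^p(0,T;W^{1,p}(\OO))\cap L^\infty(0,T;L^2(\OO))$. Define $\eta_l$ by
$$\eta_l''=(1-l\operatorname{dist}(\cdot,\alpha(E)))_+,\qquad\eta_l(0)=\eta_l'(0)=0.$$
Let $0\le\chi\in C_c^\infty(\OO)$, and let $(e_k)$ be an orthonormal basis of $U$. It\^o's formula, justified by mollification in space, gives
$$\frac12\E\int_0^T\!\!\int_\OO\chi\,\eta_l''(v)\sum_k|Ge_k|^2=\E\int_\OO\chi\,\eta_l(v)\Big|_0^T+\E\int_0^T\ip{w-F}{\chi\eta_l'(v)}\,dt .$$
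Since $\alpha(E)$ is closed and null, $\eta_l$ and $\eta_l'$ tend to zero pointwise. Therefore $\chi\eta_l'(v)$ tends to zero strongly in $L^2$ and weakly in $L^p(\Omega_T;W^{1,p}_0(\OO))$, and the right-hand side vanishes as $l\to\infty$. So this component of every $Ge_k$ is zero a.e.~on $\{u\in E\}$. Condition (ii) thus holds a.e.~in $\Omega_T$.
\end{proof}

Compared with \cite[Sec.~7]{SS}, case (b) admits $p\ne2$ and superlinear graphs, and it needs no H\"older condition on $(\alpha^{-1})'\circ\alpha$. It also admits discontinuous heat capacities $\alpha_i'$, for which $A^{-1}$ is not G\^ateaux differentiable.

\subsection{Weakly closed operators}
If $p=2$ and $\beta_1$ is linear, not necessarily symmetric, then $B$ is weakly closed for every linearly bounded maximal monotone $\beta_0$. This follows from the compactness of $V\subset H$ and the strong--weak closedness of $\beta_0$. Case (a) then covers arbitrary coupled graphs $\alpha$. By Theorem~\ref{th:3}, this fails once a Lipschitz first-order term is allowed.

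For $p\ne2$ the $p$-Laplacian is not weakly closed. Indeed, let $\vartheta$ be periodic and piecewise linear with slopes $2$ and $-1$, and let $\chi\in C_c^\infty(\OO)$ be nonnegative and nonzero. Then $u_k=k^{-1}\chi(x)\vartheta(kx_1)\wto0$ in $W^{1,p}_0(\OO)$, whereas
$$|\nabla u_k|^{p-2}\nabla u_k\wto\tfrac13(2^{p-1}-2)\,\chi^{p-1}(1,0,\dots,0),$$
which is not divergence-free. So the nonexistence part of Theorem~\ref{th:2} applies to it.

Our results do not decide whether every diagonal $\alpha$, for instance $\alpha_i=I+\operatorname{sign}$, is compatible with every $B$ satisfying (A2).

\end{document}
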